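\documentclass[11pt, a4paper, oneside, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Cocycles with a non-zero sum of jumps]{Ergodic and non-ergodic extensions of interval exchange transformations by cocycles with a non-zero sum of jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider skew products over an arbitrary ergodic interval exchange transformation (IET), given by a piecewise smooth cocycle $f$ with zero mean and a non-zero sum of jumps. We prove ergodicity whenever $\|S_nf\|_1\le n\exp(-\delta(\log n)^{2/3})$ for some $\delta>0$ and infinitely many $n$. The exponent $2/3$ is optimal. In particular, there is a uniquely ergodic IET over which $x-1/2$ is not ergodic. On the other hand, for every irreducible permutation and almost every IET, all piecewise absolutely continuous cocycles with zero mean and a non-zero sum of jumps are ergodic. The odd ones are ergodic over every ergodic symmetric IET.
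\end{abstract}

\maketitle

\section{Main results}

Let $T$ be an interval exchange transformation of $I=[0,1)$ and let $\mu$ be the Lebesgue measure on $I$. A \emph{cocycle} $f:I\to\R$ defines the \emph{skew product}
\[
T_f:I\times\R\to I\times\R,\qquad T_f(x,t):=(Tx,t+f(x)),
\]
which preserves the two-dimensional Lebesgue measure $m$. Ergodicity of $T$ and of $T_f$ always refers to $\mu$ and $m$. We write $S_nf$ for the Birkhoff sums, so that $T_f^n(x,t)=(T^nx,t+S_nf(x))$ for $n\in\Z$.

We call $f$ \emph{admissible} if $I$ splits into finitely many intervals on which $f$ is absolutely continuous, and
\[
\int_If\,d\mu=0,\qquad s(f):=\int_If'\,d\mu\neq0.
\]
The number $s(f)$ is the \emph{sum of jumps}. The discontinuities of $f$ need not be related to those of $T$.

Berk, Trujillo and Wu \cite[Theorem 1.1]{BTW} proved that $T_f$ is ergodic if $T$ is an ergodic \emph{symmetric} IET and $f(x)=a(x-\frac12)$, $a\ne0$. Our first result places no restriction on the permutation.

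\begin{theorem}\label{thm:main}
Let $T$ be an ergodic IET and let $f$ be admissible. Each of the following conditions implies that $T_f$ is ergodic.
\begin{enumerate}[(A)]
\item The sequence $|S_nf|$ does not tend to infinity in measure.
\item For some $\delta>0$ we have $\|S_nf\|_1\le n^{1-\delta}$ for infinitely many $n$.
\item We have $f'\in L^p$ for some $p>1$ and, for some $\delta>0$,
\[
\|S_nf\|_1\le n\exp\big(-\delta(\log n)^{2/3}\big)\quad\text{for infinitely many }n.
\]
\end{enumerate}
\end{theorem}

Condition (A) leads to the following extension of the theorem of Berk, Trujillo and Wu.

\begin{theorem}\label{thm:sym}
Let $T$ be an ergodic symmetric IET and let $f$ be an admissible cocycle with $f(1-x)=-f(x)$ a.e. Then $T_f$ is ergodic.
\end{theorem}

Condition (B) lets us drop the symmetry of both $T$ and $f$ when the base is typical.

\begin{theorem}\label{thm:typical}
For every irreducible permutation $\pi$ and almost every length vector $\lambda$, the IET $T=(\pi,\lambda)$ has the property that $T_f$ is ergodic for all admissible $f$. On every compact translation surface, the same is true for the first return maps to transversal segments of the flow in almost every direction.
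\end{theorem}

Ergodicity of admissible cocycles over irrational rotations goes back to Pask \cite{Pask}. Conze and Fr\k{a}czek \cite{CF} proved it over the countable family of IETs of periodic type, for cocycles which are absolutely continuous on the exchanged intervals and have a derivative of bounded variation. The other results of \cite{BTW}, including the one on differentiable cocycles over uniquely ergodic IETs, concern symmetric permutations. So do the ergodicity theorems for antisymmetric cocycles in \cite{BT,BFT}. For general permutations, typical \emph{step} cocycles were treated by Chaika and Robertson \cite{CR} over linearly recurrent IETs, and by Argentieri, Berk and Trujillo \cite{ABT} over almost every IET.

These results suggest that $x-\frac12$ might be ergodic over \emph{every} ergodic IET. We show that this is false, and that no exponent smaller than $2/3$ can be used in (C).

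\begin{theorem}\label{thm:counter}
There is a uniquely ergodic IET $T$ of at most $8$ intervals such that, for $f(x)=a(x-\frac12)$ with any $a\ne0$, the skew product $T_f$ is not ergodic. Moreover, for every $\vartheta<2/3$,
\[
\|S_nf\|_\infty\le n\exp\big(-(\log n)^{\vartheta}\big)\quad\text{for all large }n.
\]
\end{theorem}

As in \cite{CF}, we exploit the shear produced by $s(f)\ne0$ at return times of $T_f$. The idea of obtaining well-placed returns from bounds on Birkhoff sums comes from \cite{CR,ABT}. For an arbitrary IET, however, the continuity intervals at these times may be short, and the shear is then small. We add up small shears over all scales by means of a square function of an invariant function (Proposition \ref{prop:shear}). This shows that a non-ergodic skew product has few returns (Proposition \ref{prop:few}), which forces its Birkhoff sums to be large.

The base in Theorem \ref{thm:counter} is a two-point extension of a rotation, of the kind introduced by Veech \cite{V69}. Uniquely ergodic examples whose two sheets communicate slowly appear in the work of Cheung and Masur \cite{CM}. Non-ergodic extensions of IETs by step cocycles, for which there is no shear, were found by Fr\k{a}czek and Ulcigrai \cite{FU}.

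\section{Interval exchange transformations}

\subsection{Notations and basic properties}
An IET of $d$ intervals is a bijection of $I$ which is a translation on each element of a partition of $I$ into $d$ intervals of the form $[a,b)$. It is determined by the vector $\lambda$ of their lengths and the permutation $\pi$ by which they are rearranged. We call $\pi$ \emph{irreducible} if $d\ge2$ and $\pi$ preserves no set $\{1,\dots,k\}$ with $k<d$. We call $\pi$, and $T$, \emph{symmetric} if $\pi(i)=d+1-i$ for all $i$. The letter $C$ denotes constants which may change from line to line.

\subsection{Induced IETs}
Every subinterval $[a,b)\subseteq I$ splits into at most $d+2$ intervals on which the first return time is constant and all iterates up to that time are translations; see \cite[\S3]{V78}. The following towers are due to Katok \cite{Katok}.

\begin{lemma}\label{lem:katok}
Let $T$ be an ergodic IET of $d$ intervals and let $D:=d+2$. For arbitrarily large $h$ there are intervals $J'\subseteq J$ and an integer $q$ such that $J,TJ,\dots,T^{h-1}J$ are disjoint intervals and
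\[
T^qJ'\subseteq J,\qquad h|J'|\ge D^{-2},\qquad h\le q\le D^2h.
\]
\end{lemma}

\begin{proof}
Induce on a short interval. By ergodicity, one of the resulting towers has measure at least $1/D$. Let $J$ be its base and $h$ its height. Then $h\ge1/(D|J|)$ is as large as we wish. Now induce on $J$, let $J'$ be the longest resulting interval and let $q\ge h$ be its return time. We have $|J'|\ge|J|/D$ and $q|J'|\le1$, which gives the inequalities.
\end{proof}

\subsection{Growth of Birkhoff sums}
We use the main theorem of Athreya and Forni \cite{AF}, in the following form. The case of a torus follows from that of higher genus by passing to a branched cover.

\begin{theorem}[\cite{AF}]\label{thm:AF}
On every compact translation surface, for almost every direction, the directional flow $(\varphi_t)$ has the following property. There are $C,\gamma>0$ such that
\[
\Big|\int_0^LG(\varphi_tp)\,dt\Big|\le C\|G\|_{H^1}L^{1-\gamma}
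\]
for every Lipschitz function $G$ with zero mean, every $L\ge1$ and every point $p$ with a non-singular orbit. Here $H^1$ is the Sobolev space.
\end{theorem}

\begin{corollary}\label{cor:dev}
For almost every choice of $\lambda$, respectively of the direction, the IETs in Theorem \ref{thm:typical} are ergodic, and there is $\gamma>0$ such that $\|S_nf\|_1=O(n^{1-\gamma/2})$ for every $f$ of bounded variation with zero mean.
\end{corollary}

\begin{proof}
Take a minimal direction as in Theorem \ref{thm:AF}, and a transversal segment with no singularity in its interior, identified with $I$. Let $T$ be the first return map. The return times are bounded. Fix an embedded flow box $\{\varphi_tx\mid 0<x<1,\ 0<t<t_0\}$ and $\rho\in C_c^\infty(0,t_0)$ with integral $1$. For $g\in C^1_c(0,1)$ with zero mean, apply the theorem to the function equal to $g(x)\rho(t)$ in the box and to $0$ elsewhere. We get
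\begin{equation}\label{eq:saving}
\|S_ng\|_1\le C\|g\|_{C^1}n^{1-\gamma}\qquad(n\ge1).
\end{equation}

Now fix an irreducible $\pi$. The polygonal suspensions of the IETs $(\pi,\lambda)$ are parametrized by an open set of vectors $\lambda+i\tau\in\mathbb C^d$, which projects onto the set of all $\lambda\in\R_+^d$ (see \cite{Viana}). Multiplying this vector by a unit complex number close to $1$ rotates the surface. The existence of $C,\gamma$ as in \eqref{eq:saving} is a Borel condition on $\lambda$, since it can be tested on countably many $g$. By Fubini's theorem it holds for almost every $\lambda$.

Finally, \eqref{eq:saving} implies ergodicity by density. Given $f$ and a small $\epsilon>0$, cut $f$ off within $2\epsilon$ of the endpoints, mollify at scale $\epsilon$, and correct the mean by a multiple of a fixed bump function. This gives $g$ as above with $\|f-g\|_1=O(\epsilon)$ and $\|g\|_{C^1}=O(1/\epsilon)$. Hence $\|S_nf\|_1=O(n\epsilon+n^{1-\gamma}/\epsilon)$, and we take $\epsilon=n^{-\gamma/2}$.
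\end{proof}

\section{Symmetric interval exchange transformations}

Let $\I(x):=1-x$. If $T$ is symmetric, then $\I\circ T$ reflects the interior of each exchanged interval about its midpoint. In particular, $\I\circ T=T^{-1}\circ\I$ off a finite set. In \cite{BT,BTW} this gives cancellations along the orbits of the midpoints. We use it to prove an inequality of Denjoy--Koksma type along almost every orbit. Below, $\Var f$ is the total variation on $I$, jumps included.

\begin{lemma}\label{lem:DK}
Let $T$ be an ergodic symmetric IET and let $f$ be of bounded variation with $f\circ\I=-f$ a.e. For a.e. $x$ and every $n\ge1$,
\[
|S_nf(x)|\le(M+1)\Var f,\qquad M:=\#\{0\le j\le n\mid T^jx\in V\cup\I V\},
\]
where $V$ is the open interval with endpoints $x$ and $T^nx$.
\end{lemma}

\begin{proof}
Put $x_j:=T^jx$ and $y_j:=\I x_j$. Discarding a null set, we may assume that the $x_j$ are distinct, that $f(y_j)=-f(x_j)$, and that all these points are continuity points of $f$ interior to exchanged intervals. Then $x_j$ and $y_{j+1}$ lie in the same exchanged interval, and $Ty_{j+1}=y_j$. Let $\chi_a$ be the indicator function of $[a,1)$ and set
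\[
\psi:=\sum_{j=0}^{n-1}(\chi_{x_j}-\chi_{y_{j+1}}).
\]
Up to sign, each summand is the indicator of an interval on which $T$ is a translation. Therefore $\psi\circ T^{-1}=\sum_{j<n}(\chi_{x_{j+1}}-\chi_{y_j})$, and
\[
\psi\circ T^{-1}-\psi=(\chi_{x_n}-\chi_{x_0})+(\chi_{y_n}-\chi_{y_0}).
\]
The right-hand side vanishes a.e. outside $V\cup\I V$. Almost every backward orbit enters this set, so every value of the step function $\psi$ is attained in it. The set has at most two components and contains at most $2M$ jumps of $\psi$. Thus $\psi$ takes at most $2M+2$ values. Since $\psi(0)=0$ and all jumps equal $\pm1$, we get $|\psi|\le2M+1$. To conclude, observe that
\[
\int\psi\,df=\sum_{j<n}\big(f(y_{j+1})-f(x_j)\big)=-2S_nf(x)+f(x_0)-f(x_n).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sym}
Under the assumptions of Lemma \ref{lem:DK}, the sequence $|S_nf|$ does not tend to infinity in measure.
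\end{corollary}

\begin{proof}
Take $J,J',h,q$ from Lemma \ref{lem:katok}. Let $x\in T^iJ'$ with $0\le i<h$, and let $n=q$. Then $V\subseteq T^iJ$. Two visits of an orbit to $T^iJ$ are at least $h$ steps apart. For almost every orbit the same holds for $\I T^iJ$, because $\I$ conjugates $T$ to $T^{-1}$. Hence $M\le2(D^2+1)$. So $|S_qf|\le(2D^2+3)\Var f$ a.e. on $\bigcup_{i<h}T^iJ'$, a set of measure at least $D^{-2}$.
\end{proof}

\section{Returns of non-ergodic skew products}\label{sec:returns}

In this section $T$ is an ergodic IET, $f$ is admissible, $s:=s(f)$, and we assume that $U:=T_f$ is \emph{not} ergodic. Let $\D$ consist of the endpoints of the exchanged intervals and of the intervals of absolute continuity of $f$, including $0$ and $1$. A number is \emph{dyadic} if it is an integer power of $2$. For $k\ge0$ and $\eta>0$ put
\[
P(k,\eta):=\{x\in I\mid\dist(T^jx,\D)\le\eta2^{-k}\text{ for some }|j|<2^{k+1}\}.
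\]
Since $T$ preserves $\mu$,
\begin{equation}\label{eq:P}
\mu(P(k,\eta))\le8\,\#\D\,\eta.
\end{equation}

\subsection{Shearing}
We first show that a return along an orbit segment which stays away from $\D$ must begin or end in a small set.

\begin{proposition}\label{prop:shear}
There are a set $W\subseteq I\times[0,1]$ with $m(W)>0$, numbers $k_0$ and $\eta_0\in(0,1]$, and sets $E(k,\eta)\subseteq I\times\R$, defined for $k\ge k_0$ and dyadic $\eta\le\eta_0$, with the following properties.
\begin{enumerate}[(i)]
\item Let $z=(x,t)\in W$ and $2^k\le n<2^{k+1}$. If $\dist(T^jx,\D)>\eta2^{-k}$ for $0\le j\le n$, then $z\in E(k,\eta)$ or $U^nz\in E(k,\eta)$.
\item For fixed $\eta$ and $B$, we have $m\big(E(k,\eta)\cap(I\times[-B,B])\big)\to0$ as $k\to\infty$.
\item If $f'\in L^p$ for some $p>1$, then
\[
\sum_{k\ge k_1}m(E(k,\eta)\cap W)\le\tau(k_1)\,\eta^{-2}\qquad(k_1\ge k_0),
\]
where $\tau(k_1)$ does not depend on $\eta$ and tends to $0$ as $k_1\to\infty$.
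\end{enumerate}
\end{proposition}

\begin{proof}
All functions are extended by zero to $x\notin I$.

\emph{Step 1: an invariant function.} Take a strictly $U$-invariant Borel set which is neither null nor conull. Since $T$ is ergodic, its indicator is not a.e. equal to a function of $x$ alone. Vertical translations commute with $U$. So, convolving the indicator in $t$ with a suitable element of $C_c^\infty(\R)$, we obtain a $U$-invariant function $F$, smooth in $t$, for which $G:=\partial_tF$ is not a.e. zero. After a vertical translation and multiplication by a constant,
\[
|F|,\ |G|,\ |\partial_tG|\le1,\qquad |G|\ge c\ \text{ on }W,
\]
for some $c\in(0,1]$ and some $W\subseteq I\times[0,1]$ of positive measure. By the Lebesgue differentiation theorem in $x$ and Egorov's theorem, we can shrink $W$ and choose $k_0$ so that
\begin{equation}\label{eq:leb}
\frac1h\int_{-h}^h|G(x+u,t)-G(x,t)|\,du\le\frac c8
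\end{equation}
for all $(x,t)\in W$ and all dyadic $h\le2^{-k_0}$.

\emph{Step 2: a square function.} Define
\[
\Delta_hF(x,t):=\frac1h\int_{-h}^h\sgn(u)F(x+u,t)\,du.
\]
In the variable $x$, the operator $\Delta_h$ has the Fourier multiplier $2i(1-\cos h\xi)/(h\xi)$, of modulus at most $\min\{|h\xi|,4/|h\xi|\}$. The sum of the squares of these bounds over dyadic $h$ is bounded uniformly in $\xi$. By Plancherel's theorem, for every $B$,
\begin{equation}\label{eq:square}
\sum_{l\ge0}\int_{I\times[-B,B]}|\Delta_{2^{-l}}F|^2\,dm<\infty.
\end{equation}

\emph{Step 3: the exceptional sets.} Let $g_k:=\max_{2^k\le n<2^{k+1}}|\frac1nS_nf'-s|$. By Birkhoff's theorem, $g_k\to0$ a.e. These functions are bounded by the uniformly integrable sequence $2^{-k}S_{2^{k+1}}|f'-s|$, so $\|g_k\|_1\to0$. With $h:=\eta2^{-k}$, put
\begin{align*}
N(k,\eta)&:=\Big\{(x,t)\in W\ \Big|\ \frac1h\int_{-h}^hg_k(x+u)\,du>\frac{c|s|}{16}\Big\},\\
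E(k,\eta)&:=N(k,\eta)\cup\big\{z\in I\times\R\ \big|\ |\Delta_hF(z)|\ge c|s|\eta/4\big\}.
\end{align*}
We have $m(N(k,\eta))\le C\|g_k\|_1$. Together with \eqref{eq:square}, this gives (ii).

If $f'\in L^p$ with $p>1$, then $\sup_kg_k$ is integrable by the dominated ergodic theorem. Hence $\|\sup_{k\ge k_0}g_k\|_1\to0$ as $k_0\to\infty$. By the Hardy--Littlewood maximal inequality we can increase $k_0$ and shrink $W$, keeping its measure positive, so that all the sets $N(k,\eta)$ are empty. Chebyshev's inequality then gives (iii), with
\[
\tau(k_1):=\frac{16}{c^2s^2}\sum_{l\ge k_1}\int_W|\Delta_{2^{-l}}F|^2\,dm.
\]

\emph{Step 4: proof of (i).} Set $\eta_0:=\min\{1,c/(32|s|)\}$. Let $z$ and $n$ be as in (i), with $z\notin N(k,\eta)$. For $|u|\le h$ we have $T^n(x+u)=T^nx+u$, and
\[
\sigma(u):=S_nf(x+u)-S_nf(x)=\int_0^uS_nf'(x+v)\,dv.
\]
Therefore $|\sigma(u)-nsu|\le c|s|nh/16$ and $|\sigma(u)|\le2|s|nh$. The invariance of $F$ and Taylor's formula give
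\begin{align*}
F(T^nx+u,t+S_nf(x))&=F(x+u,t-\sigma(u))\\
&=F(x+u,t)-nsu\,G(x,t)+r(u),
\end{align*}
where
\[
|r(u)|\le|s|nh\Big(|G(x+u,t)-G(x,t)|+\frac c{16}+2|s|nh\Big).
\]
Multiply by $\sgn(u)/h$ and integrate over $[-h,h]$. By \eqref{eq:leb} and $\eta\le nh<2\eta$,
\[
|\Delta_hF(U^nz)-\Delta_hF(z)|\ge|s|nh\Big(c-\frac c8-\frac c8-8|s|\eta\Big)\ge\frac{c|s|\eta}2.
\]
So one of the points $z$, $U^nz$ belongs to $E(k,\eta)$.
\end{proof}

\subsection{Counting returns}
We turn Proposition \ref{prop:shear} into a bound on the number of returns, using weights in the spirit of Kraft's inequality.

\begin{proposition}\label{prop:few}
For all large $K$ there are a number $a_K$ and a set $W_K\subseteq W$ with $m(W_K)\ge m(W)/2$, such that every $U$-orbit segment of length $2^K$ visits $W_K$ at most $e^{a_K}$ times. Here $a_K=o(K)$. If $f'\in L^p$ for some $p>1$, then $a_K=o(K^{2/3})$.
\end{proposition}

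\begin{proof}
Fix $k_1\ge k_0$ and a dyadic $\eta\le\eta_0$. For $i\ge0$ put $\eta_i:=2^i\eta$. If $\eta_i\le\eta_0$, let
\[
P_{k,i}:=W\cap(P(k,\eta_i)\times\R),\qquad E_{k,i}:=W\cap E(k,\eta_i).
\]
Otherwise let $P_{k,i}:=W$ and $E_{k,i}:=\emptyset$. By \eqref{eq:P}, in both cases $m(P_{k,i})\le C_1\eta_i$, where $C_1:=\max\{8\#\D,1/\eta_0\}$. For $k\ge k_1$ define
\[
\kappa_k:=\sum_{i\ge0}\big(4^{-i}\mathbf 1_{P_{k,i}}+(2i+4)\mathbf 1_{E_{k,i}}\big),\qquad
\Lambda_k:=k_1+\sum_{k_1\le l<k}\kappa_l,
\]
and $w_k:=\mathbf 1_We^{-\Lambda_k}$. We claim that for all $z\in I\times\R$ and $k\ge k_1$,
\begin{equation}\label{eq:kraft}
\sum_{0\le j<2^k}w_k(U^jz)\le1.
\end{equation}

This is clear for $k=k_1$. Assume it for $k$, fix $z=(x,t)$, and let
\[
Z:=\{0\le j<2^{k+1}\mid U^jz\in W\}.
\]
Then $\sum_{j\in Z}w_k(U^jz)\le2$. Let $i$ be the least index such that $U^jz\in P_{k,i}$ for all $j\in Z$. If $i=0$, then $\sum_{j\in Z}w_{k+1}(U^jz)\le2/e<1$.

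If $i\ge1$, then $U^jz\notin P_{k,i-1}$ for some $j\in Z$. Hence $\eta_{i-1}\le\eta_0$, and all the points $T^jx$ with $0\le j<2^{k+1}$ are at distance greater than $\eta_{i-1}2^{-k}$ from $\D$. By Proposition \ref{prop:shear}(i), any two elements of
\[
Z':=\{j\in Z\mid U^jz\notin E_{k,i-1}\}
\]
differ by less than $2^k$. So $\sum_{j\in Z'}w_k(U^jz)\le1$. Moreover, $\kappa_k(U^jz)\ge4^{-i}$ for $j\in Z'$, and $\kappa_k(U^jz)\ge2i+2$ for $j\in Z\setminus Z'$. Thus
\[
\sum_{j\in Z}w_{k+1}(U^jz)\le e^{-4^{-i}}+2e^{-2i-2}\le\big(1-\tfrac124^{-i}\big)+\tfrac124^{-i}=1.
\]
This proves \eqref{eq:kraft}.

Put $a_K:=\frac2{m(W)}\int_W\Lambda_K\,dm$ and $W_K:=\{z\in W\mid\Lambda_K(z)\le a_K\}$. The bound on $m(W_K)$ follows from Markov's inequality, and the bound on visits from \eqref{eq:kraft}. The parameters $k_1$ and $\eta$ may depend on $K$, and
\begin{equation}\label{eq:cost}
\int_W\Lambda_K\,dm\le k_1+2C_1K\eta+\sum_{i\ge0}(2i+4)\sum_{k_1\le k<K}m(E_{k,i}).
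\end{equation}
For fixed $k_1$ and $\eta$ only finitely many $i$ contribute, so the last term is $o(K)$ by Proposition \ref{prop:shear}(ii). Letting $\eta\to0$ slowly, we get $a_K=o(K)$.

If $f'\in L^p$, the last term is at most $C\tau(k_1)\eta^{-2}$ by Proposition \ref{prop:shear}(iii). Given $\beta>0$, choose $k_1$ with $\tau(k_1)\le\beta^3$. For large $K$ take the dyadic $\eta\in[\beta K^{-1/3},2\beta K^{-1/3})$. Then \eqref{eq:cost} is at most $k_1+C\beta K^{2/3}$, with $C$ independent of $\beta$. Letting $\beta\to0$ slowly, we get $a_K=o(K^{2/3})$.
\end{proof}

\section{A two-point extension of a rotation}\label{sec:example}

\subsection{Notations and basic properties}
For $k\ge0$ let
\[
b_k:=\begin{cases}2\lceil(k+2)^{1/3}\log(k+2)\rceil+3&\text{if $k$ is even},\\ 2(k+2)^2&\text{if $k$ is odd}.\end{cases}
\]
Then $b_k\ge5$ and
\begin{equation}\label{eq:series}
\sum_{k\text{ even}}\frac1{b_k}=\infty,\qquad\sum_{k\text{ even}}\frac1{b_k^3}<\infty,\qquad\sum_{k\text{ odd}}\frac1{b_k}<\infty.
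\end{equation}
Let $\alpha:=[0;b_0,b_1,\dots]$ have convergents $p_k/q_k$, where $q_{-1}=p_0=0$ and $q_0=p_{-1}=1$. Put $\theta_k:=q_k\alpha-p_k$. Recall that $\sgn\theta_k=(-1)^k$ and
\[
q_{k+1}=b_kq_k+q_{k-1},\qquad|\theta_{k-1}|=b_k|\theta_k|+|\theta_{k+1}|,\qquad q_k|\theta_{k-1}|\le1.
\]
Since $b_k$ is even for odd $k$, the number $q_k$ is odd for even $k$. Define
\[
\begin{array}{lll}
\gamma_k:=\theta_k-\theta_{k+2}+\theta_{k+4}-\cdots,&\quad\hat b_k:=b_k-2&\quad\text{for even }k,\\[2pt]
\gamma_k:=\gamma_{k+1},&\quad\hat b_k:=b_k&\quad\text{for odd }k.
\end{array}
\]
For even $k$ we have $\gamma_k=\theta_k-\gamma_{k+1}\in(\theta_k/2,\theta_k)$. For odd $k$ we have $\gamma_k<|\theta_k|/2$. Finally, let
\[
\hat q_{-1}:=0,\qquad\hat q_0:=1,\qquad\hat q_{k+1}:=\hat b_k\hat q_k+\hat q_{k-1}.
\]

Identify $\T=\R/\Z$ with $[-\frac12,\frac12)$ and let $R$ be the rotation by $\alpha$. Let $\phi$ equal $-1$ on $[-\gamma_0,\gamma_0)$ and $1$ elsewhere. In this section $T$ and $f$ are defined on $\T\times\{\pm1\}$ by
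\begin{equation}\label{eq:example}
T(x,\ve):=(Rx,\ve\,\phi(Rx)),\qquad f(x,\ve):=x+\frac\ve2.
\end{equation}
The map $\frac12+\frac12f$ is a bijection onto $I$. It turns $T$ into an IET of at most $8$ intervals, and $f$ into the function $y\mapsto2(y-\frac12)$.

\subsection{Renormalizing an orbit}
Let $J_k:=(-|\theta_{k-1}|/2,|\theta_{k-1}|/2)$. We discard the countably many orbits whose first coordinate meets $0$, a point $\pm\gamma_k$, or an endpoint of some $J_k$. Fix a point $z$ and write $T^nz=(x(n),\ve(n))$.

An integer $v$ is a \emph{$k$-vertex} if $x(v)\in J_k$, and we call $x(v)$ its \emph{position}. It is \emph{$k$-turning} if $|x(v)|<\gamma_k$. Two consecutive $k$-vertices bound a \emph{$k$-edge}. By the usual description of the first return of $R$ to $J_k$, the $k$-edge starting at $v$ is of one of two kinds.
\begin{itemize}
\item If $x(v)+\theta_k\in J_k$, it is \emph{short}: it lasts $q_k$ steps and adds $\theta_k$ to the position.
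\item Otherwise it is \emph{long}: it lasts $q_k+q_{k-1}$ steps and adds $\theta_k+\theta_{k-1}$.
\end{itemize}
The long $k$-edges divide the $k$-vertices into \emph{runs}. Since $|J_{k+1}|=|\theta_k|$, each run contains exactly one $(k+1)$-vertex $v$. The run consists of the times $v+jq_k$ with $x(v)+j\theta_k\in J_k$. All $j$ with $|j|\le(b_k-1)/2$ occur, and always $|j|\le b_k/2+1$. A $(k+1)$-edge contains exactly one long $k$-edge. Comparing durations, we see that the total number of its $k$-edges is $b_k$ if it is short and $b_k+1$ if it is long.

We give the $0$-edge $[n,n+1]$ the \emph{sign} $\ve(n)$. Inductively, a $(k+1)$-edge gets the sign of its long $k$-edge. We also define \emph{heights} of $k$-vertices by $H_0(n):=S_n\ve(z)$ and
\[
H_{k+1}(v):=\begin{cases}H_k(v+q_k)&\text{if $k$ is even},\\H_k(v)&\text{if $k$ is odd}.\end{cases}
\]
Moving $z$ along its orbit only shifts time and adds one constant to all heights.

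\begin{lemma}\label{lem:renorm}
For every $k\ge0$ the following hold.
\begin{enumerate}[(a)]
\item Adjacent $k$-edges have opposite signs if and only if their common vertex is $k$-turning.
\item Along a $k$-edge of sign $\ve$, the increment of $H_k$ is $\ve\hat q_k$ if the edge is short and $\ve(\hat q_k+\hat q_{k-1})$ if it is long.
\item Let $v$ be a $(k+1)$-vertex whose incoming and outgoing $(k+1)$-edges have signs $\ve^-$ and $\ve^+$. If $u=v+jq_k$ is in the run of $v$, then
\[
H_k(u)-H_{k+1}(v)=\begin{cases}\ve^\pm\hat q_k\,j&\text{if $k$ is odd and }\pm j\ge0,\\ \ve^\pm\hat q_k\,(j\mp1)&\text{if $k$ is even and }\pm x(u)>0.\end{cases}
\]
\item If $k$ is even and $v$ is not $(k+1)$-turning, then all $k$-edges of its run have the sign $\ve^+=\ve^-$, with exactly one exception: the edge whose endpoints have positions on opposite sides of $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
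For $k=0$, (a) and (b) hold by definition. Assume them for $k$. We prove (c) and (d) for $k$, and (a) and (b) for $k+1$. We label the vertices in the run of $v$ by $j$.

Let $k$ be odd. Only the vertex $0$ can be $k$-turning, and it is so exactly when it is $(k+1)$-turning. This gives (c), and (a) for $k+1$.

Let $k$ be even. The vertex $0$ is always $k$-turning, and those with $|j|\ge2$ never are. The vertex $-1$ is $k$-turning exactly when $x(v)>\gamma_{k+1}$, and the vertex $1$ exactly when $x(v)<-\gamma_{k+1}$. So the sign changes once along the run if $|x(v)|<\gamma_{k+1}$, and twice otherwise. This gives (d), and (a) for $k+1$.

Since $v$ is $k$-turning, the vertices $1$ and $-1$ both have height $H_{k+1}(v)$. The edges after $1$ have sign $\ve^+$ and those before $-1$ have sign $\ve^-$. This proves (c) for $j\ne0$. If $x(v)>0$, the vertex $1$ is not $k$-turning, so the edge from $0$ to $1$ has sign $\ve^+$. This proves (c) for $j=0$, the case $x(v)<0$ being symmetric.

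Finally, consider a $(k+1)$-edge $[v,v']$ of sign $\ve$, with long $k$-edge $[v+jq_k,v'-j'q_k]$. By (b) and (c), the increment of $H_{k+1}$ along it is
\[
\ve\big((j+j'+1+\hat b_k-b_k)\hat q_k+\hat q_{k-1}\big).
\]
Here $j+j'+1$ equals $b_k$ for a short edge and $b_k+1$ for a long one. This is (b) for $k+1$.
\end{proof}

\begin{corollary}\label{cor:growth}
For every $\vartheta<2/3$ and all large $n$ we have $\|S_nf\|_\infty\le n\exp(-(\log n)^\vartheta)$.
\end{corollary}

\begin{proof}
Given an integer $u_0$, define $u_{l+1}$ inductively as the $(l+1)$-vertex in the run of $u_l$. By Lemma \ref{lem:renorm}(c), both $|u_0-u_k|$ and $|H_0(u_0)-H_k(u_k)|$ are at most $\sum_{l<k}b_lq_l\le2q_k$. Apply this to $u_0=0$ and $u_0=n$, and use Lemma \ref{lem:renorm}(b). We obtain
\[
|S_n\ve|\le C(q_k+n\hat q_k/q_k).
\]
By the Denjoy--Koksma inequality, the Birkhoff sums of $x$ satisfy the same bound. Choosing $k$ with $q_k^2\le n<q_{k+1}^2$, we get $\|S_nf\|_\infty\le Cn\hat q_k/q_k$.

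For $l\ge1$ we have $\hat q_{l+1}\le(\hat b_l+1/\hat b_{l-1})\hat q_l$, and $\sum_l1/(\hat b_l\hat b_{l-1})<\infty$. Therefore
\[
\frac{\hat q_k}{q_k}\le C\prod_{l<k,\ l\text{ even}}\Big(1-\frac2{b_l}\Big)\le C\exp\Big(-\frac{k^{2/3}}{C\log k}\Big).
\]
Since $\log n\le Ck\log k$, the claim follows.
\end{proof}

\subsection{A set with independent digits}
Let
\[
\Omega_k:=\begin{cases}\{j\in\Z\mid|j|\le(b_k-1)/2\}&\text{if $k$ is even},\\ \{j\in\Z\mid1\le|j|\le b_k/2-1\}&\text{if $k$ is odd}.\end{cases}
\]
Let $\Cc$ be the set of sums $x=\sum_{k\ge0}j_k\theta_k$ with \emph{digits} $j_k\in\Omega_k$. The tails $x_k:=\sum_{l\ge k}j_l\theta_l$ satisfy
\[
|x_k|<\frac12\sum_{l\ge k}(|\theta_{l-1}|-|\theta_l|),
\]
that is, $x_k\in J_k$. So $j_k$ is the integer nearest to $x_k/\theta_k$, and $x$ determines its digits.

For each $K$, the intervals $\sum_{k<K}j_k\theta_k+J_K$ are disjoint. Their unions decrease to $\Cc$, and their total length is
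\[
\prod_{k<K}\frac{\#\Omega_k\,|\theta_k|}{|\theta_{k-1}|}\ge\prod_{k\ge0}\frac{\#\Omega_k}{b_k+1/b_{k+1}}>0
\]
by \eqref{eq:series}. Thus $\Cc$ has positive measure. The parts of $\Cc$ in these intervals are translates of each other. Hence the digits are independent and uniformly distributed under the normalized Lebesgue measure on $\Cc$. We denote the corresponding expectation by $\E$.

Let $z=(x,\ve)$ with $x\in\Cc$. Then $v_k:=-\sum_{l<k}j_lq_l$ is a $k$-vertex with position $x_k$, and $v_k=v_{k+1}+j_kq_k$ lies in the run of $v_{k+1}$. For odd $k$ we have $j_k\ne0$, so $v_k$ is not $k$-turning. Let $\sigma_k$ be the common sign of the two $k$-edges at $v_k$. By Lemma \ref{lem:renorm},
\begin{equation}\label{eq:xi}
H_k(v_k)-H_{k+1}(v_{k+1})=\hat q_k\xi_k,\qquad
\xi_k:=\begin{cases}\sigma_kj_k&(k\text{ odd}),\\ \sigma_{k+1}(j_k-\sgn x_k)&(k\text{ even}).\end{cases}
\end{equation}
For even $k$ we have $|\xi_k|=\big||j_k|-1\big|$. Hence, for all $k$,
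\begin{equation}\label{eq:xibound}
|\xi_k|\le(\hat b_k-1)/2.
\end{equation}

For even $k\ge2$ put $\rho_k:=\sigma_{k-1}\sigma_{k+1}$. The sign $\sigma_{k-1}$ is that of the $k$-edge leaving $v_k$ if $j_{k-1}>0$, and of the one entering $v_k$ if $j_{k-1}<0$. By Lemma \ref{lem:renorm}(d), $\rho_k=-1$ exactly when $x_k$ and $x_k+\sgn(j_{k-1})\theta_k$ have opposite signs. Since $\sgn x_{k+1}=-\sgn j_{k+1}$, we obtain the following property.
\begin{itemize}
\item[$(*)$] The sign $\rho_k$ is a function of $(j_{k-1},j_k,j_{k+1})$. For given $j_{k\pm1}$, it equals $-1$ for exactly one value of $j_k$, and this value lies in $\{-1,0,1\}$.
\end{itemize}

\begin{lemma}\label{lem:UE}
The map $T$ is uniquely ergodic.
\end{lemma}

\begin{proof}
Every invariant probability measure projects to the Lebesgue measure on $\T$, so it is absolutely continuous. It is therefore enough to prove ergodicity. Suppose that it fails. As $R$ is ergodic, there is an invariant function $\Psi$ with values $\pm1$ such that $\Psi(x,-\ve)=-\Psi(x,\ve)$.

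Let $K$ be odd. Changing $\ve$ reverses all signs, so $\psi_K:=\sigma_K\Psi$ depends only on $x\in\Cc$. If $x$ and $x'$ have the same digits from $K$ on, then they have lifts on one $T$-orbit which lead to the same $K$-vertex. So $\psi_K$ depends only on $(j_k)_{k\ge K}$. Moreover,
\[
\psi_1=\rho_2\rho_4\cdots\rho_{K-1}\psi_K.
\]
Let $\chi$ be a function of $j_0,\dots,j_M$ with $|\chi|\le1$. Integrate first over the digits $j_k$ with $k$ even and $M<k<K$. By $(*)$,
\[
|\E(\chi\psi_1)|\le\prod_{M<k<K,\ k\text{ even}}\Big(1-\frac2{b_k}\Big).
\]
By \eqref{eq:series}, this tends to $0$ as $K\to\infty$. Hence $\psi_1=0$ a.e., which contradicts $|\psi_1|=1$.
\end{proof}

\subsection{Birkhoff sums between visits to $\Cc$}
The next proposition is the obstruction to ergodicity.

\begin{proposition}\label{prop:discrete}
There are a measurable function $g$, defined on a subset $\Cc_0\subseteq\Cc$ of full measure, and a locally finite set $\Gamma\subseteq\R$ with the following property. If $z=(x,\ve)$ and $T^nz=(x',\ve')$ with $x,x'\in\Cc_0$ and $n\in\Z$, then
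\[
S_nf(z)-g(x')+g(x)\in\Gamma.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: sums of the first coordinate.} Let $\ell(n):=S_nx(z)+\frac12x(n)$, so that
\[
\ell(n+1)-\ell(n)=\tfrac12\big(x(n)+x(n+1)\big).
\]
Put $e_k:=1$ if $q_k$ is even and $e_k:=0$ otherwise. For a short $k$-edge $[u,u+q_k]$, with $y:=x(u)+\theta_k/2$, we claim that
\begin{equation}\label{eq:edge}
\ell(u+q_k)-\ell(u)=q_ky-\tfrac12e_k\sgn y.
\end{equation}
Indeed, for $0\le i\le q_k$ the number $t_i:=x(u)+i\theta_k/q_k$ lies in $J_k$, so $|t_i|<1/(2q_k)$. Let $\omega_i\in[-\frac12,\frac12)$ represent $ip_k/q_k$ modulo $1$. If $i\neq q_k/2$, then $x(u+i)=t_i+\omega_i$. These $\omega_i$ cancel in pairs, and $\omega_0=\omega_{q_k}=0$. If $i=q_k/2$, then $t_i=y$ and $x(u+i)=y-\frac12\sgn y$. Summing gives \eqref{eq:edge}.

Now sum \eqref{eq:edge} over the edges between $v_{k+1}$ and $v_k$, recalling that $e_k=0$ for even $k$. We get
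\begin{equation}\label{eq:L}
\ell(v_k)-\ell(v_{k+1})=L_k(x):=\tfrac12q_k\theta_kj_k^2+q_kj_kx_{k+1}+\tfrac12e_k|j_k|.
\end{equation}
Mark the data of $T^nz$ by primes. The $K$-vertices $v_K$ and $n+v_K'$ of the orbit of $z$ differ by at most
\[
|n|+\sum_{k<K}(b_k-1)q_k\le|n|+q_K-q_{K-2}.
\]
For large $K$ this is less than $q_K$, so the two vertices coincide. In particular, $j_k'=j_k$ and $\xi_k'=\xi_k$ for all large $k$. By \eqref{eq:xi} and \eqref{eq:L},
\begin{equation}\label{eq:total}
S_nf(z)=\frac{x-x'}2+\sum_{k\ge0}\Big(\frac12\hat q_k(\xi_k'-\xi_k)+L_k(x')-L_k(x)\Big),
\end{equation}
where only finitely many terms are non-zero.

\emph{Step 2: passing from the digits $j_k$ to the digits $\xi_k$.} For odd $k$ let
\[
Q_k:=\tfrac12q_k\theta_k\xi_k^2+\tfrac12e_k|\xi_k|.
\]
Set $j_{-1}=\xi_{-1}=L_{-1}=Q_{-1}=0$. For even $k$ we have $L_{k-1}+L_k=Q_{k-1}+\Phi_k+r_k$, where
\begin{align*}
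\Phi_k&:=\tfrac12q_k\theta_kj_k^2+q_{k-1}\theta_kj_{k-1}j_k+q_k\theta_{k+1}j_kj_{k+1}+q_{k-1}\theta_{k+1}j_{k-1}j_{k+1},\\
r_k&:=(q_{k-1}j_{k-1}+q_kj_k)\,x_{k+2}.
\end{align*}
The inequalities $q_l|j_l|\le q_{l+1}/2$, $|j_l\theta_l|\le|\theta_{l-1}|/2$ and $q_l|\theta_l|\le1/b_l$ give
\begin{equation}\label{eq:bounds}
|\Phi_k|\le\frac{(|j_k|+1)^2}{2b_k},\qquad|r_k|\le\frac1{b_{k+1}}.
\end{equation}
For even $k$ write $\Phi_k=Q_k+Y_k$, where
\[
Q_k:=\Phi_k\mathbf 1_{\{|j_k|\ge3\}},\qquad Y_k:=\Phi_k\mathbf 1_{\{|j_k|\le2\}}.
\]
The condition $|j_k|\ge3$ is equivalent to $|\xi_k|\ge2$. When it holds, $(*)$ and \eqref{eq:xi} give
\[
\sigma_{k+1}\cdot(j_{k-1},j_k,j_{k+1})=(\xi_{k-1},\ \xi_k+\sgn\xi_k,\ \xi_{k+1}).
\]
The quadratic form $\Phi_k$ is unchanged by a common sign. Consequently, for every $k$, the quantity $Q_k=Q_k(\xi)$ is a function of $(\xi_{k-1},\xi_k,\xi_{k+1})$ alone. Also, $|Q_k|\le b_k$.

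\emph{Step 3: the function $g$.} By \eqref{eq:bounds} we have $|Y_k|\le5/b_k$, and $Y_k\neq0$ with probability at most $5/b_k$. Hence $\E Y_k^2\le125/b_k^3$, which is summable by \eqref{eq:series}. The variables $Y_k$ with $k\equiv0\pmod4$ are independent, and so are those with $k\equiv2\pmod4$. By Kolmogorov's convergence theorem and the summability of the $r_k$, the series in
\[
g(x):=-\frac x2+\sum_{k\text{ even}}\big(r_k(x)+Y_k(x)-\E Y_k\big)
\]
converges on a set $\Cc_0$ of full measure in $\Cc$. For $x,x'\in\Cc_0$, formula \eqref{eq:total} becomes
\begin{equation}\label{eq:reduced}
S_nf(z)-g(x')+g(x)=\frac12\sum_k\hat q_k(\xi'_k-\xi_k)+\sum_k\big(Q_k(\xi')-Q_k(\xi)\big).
\end{equation}

\emph{Step 4: local finiteness.} Let $\Gamma$ be the set of all values of \eqref{eq:reduced}. The value is $0$ if $\xi=\xi'$. Otherwise, let $K$ be the last index with $\xi_K\ne\xi_K'$. The value depends only on the $\xi_k,\xi_k'$ with $k\le K+2$, so each $K$ contributes finitely many elements of $\Gamma$. For $K\ge2$, \eqref{eq:xibound} gives
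\[
\Big|\sum_k\hat q_k(\xi'_k-\xi_k)\Big|\ge\hat q_K-\sum_{k<K}(\hat q_{k+1}-\hat q_k-\hat q_{k-1})\ge\hat q_{K-2}\ge3^{K-2}.
\]
The second sum in \eqref{eq:reduced} has modulus at most $2\sum_{k\le K+1}b_k=O(K^3)$. So only finitely many $K$ contribute to any bounded interval.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $U=T_f$ is not ergodic, and use the notation of Section \ref{sec:returns}. We show that each of (A), (B) and (C) leads to a contradiction.

Suppose that (A) holds. Then there are $B,\beta>0$ such that $\Xi_n:=\{|S_nf|\le B\}$ has measure at least $\beta$ for infinitely many $n$. Let $w(x)$ be the measure of the fibre of $W$ over $x$. By the mean ergodic theorem, there is $L$ with
\[
\big\|\tfrac1LS_Lw-m(W)\big\|_1\le\beta m(W)/2.
\]
Integrating over $\Xi_n$, we find $0\le j<L$, depending on $n$, such that $\int_{T^j\Xi_n}w\,d\mu\ge\beta m(W)/2$. On $T^j\Xi_n$ we have $|S_nf|\le B':=B+2L\sup|f|$.

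Fix a dyadic $\eta\le\eta_0$ with $8\#\D\,\eta\le\beta m(W)/4$, and let $2^k\le n<2^{k+1}$. By \eqref{eq:P}, the set
\[
W':=\{(x,t)\in W\mid x\in T^j\Xi_n\setminus P(k,\eta)\}
\]
has measure at least $\beta m(W)/4$. By Proposition \ref{prop:shear}(i), for large $n$,
\[
W'\subseteq E'\cup U^{-n}E',\qquad E':=E(k,\eta)\cap(I\times[-B'-1,B'+1]).
\]
This contradicts Proposition \ref{prop:shear}(ii).

We turn to (B) and (C). Let $n$ be large, choose $K$ with $n^2\le2^K<2n^2$, and put
\[
\epsilon_n:=\frac{\|S_nf\|_1+\|f\|_1}n,\qquad B_n:=\frac{4\cdot2^K\epsilon_n}{m(W)}.
\]
For $0\le j<2^K$, splitting $S_jf$ into blocks of length $n$ and a remainder gives $\|S_jf\|_1\le2^K\epsilon_n$. Hence $\mu\{|S_jf|>B_n\}\le m(W)/4$, and
\[
m\big(U^jW_K\cap(I\times[-B_n,B_n+1])\big)\ge m(W)/4.
\]
By Proposition \ref{prop:few}, no point belongs to more than $e^{a_K}$ of these $2^K$ sets. Therefore
\[
2^Km(W)/4\le e^{a_K}(2B_n+1)\le Ce^{a_K}2^K\epsilon_n,
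\]
where we used $2^K\epsilon_n\ge\|f\|_1>0$. Thus, for all large $n$,
\[
\|S_nf\|_1+\|f\|_1\ge C^{-1}ne^{-a_K}.
\]
Since $a_K=o(\log n)$, condition (B) fails. If $f'\in L^p$ with $p>1$, then $a_K=o((\log n)^{2/3})$, so (C) fails as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Admissible cocycles have bounded variation. By Corollary \ref{cor:sym}, condition (A) of Theorem \ref{thm:main} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
By Corollary \ref{cor:dev}, outside a null set of parameters which does not depend on $f$, the IET is ergodic and condition (B) of Theorem \ref{thm:main} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $T$ and $f$ as in \eqref{eq:example}. This is the case $a=2$, and the other cases follow by rescaling the fibre. Lemma \ref{lem:UE} gives unique ergodicity and Corollary \ref{cor:growth} gives the bound on Birkhoff sums.

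Let $g$, $\Cc_0$ and $\Gamma$ be as in Proposition \ref{prop:discrete}. Choose $b\in\R$ and $\epsilon>0$ such that $(b-2\epsilon,b+2\epsilon)\cap\Gamma=\emptyset$. The sets
\[
A_y:=\{(x,\ve,t)\mid x\in\Cc_0,\ |t-g(x)-y|<\epsilon\},\qquad y\in\{0,b\},
\]
have positive measure. Between two visits of a $T_f$-orbit to $\Cc_0\times\{\pm1\}\times\R$, the quantity $t-g(x)$ changes by an element of $\Gamma$. Hence $T_f^nA_0\cap A_b=\emptyset$ for every $n\in\Z$, and $T_f$ is not ergodic.
\end{proof}

\end{document}
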